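# A short proof of the constant rank theorem for the special Lagrangian equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Ogden–Yuan constant rank and splitting theorem. One identity for the resolvent of the Hessian treats all phases together. In the borderline case, the multiplicity of the least eigenvalue is a decreasing limit of smooth subsolutions of one fixed linear equation. Being integer-valued, it must be constant.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and connected, with $n\ge2$ (the case $n=1$ is trivial). Let $u\in C^\infty(\Omega)$ solve the special Lagrangian equation

$$\theta_1+\dots+\theta_n=\Theta,\qquad \theta_j=\arctan\lambda_j, \tag{1}$$

where $\Theta$ is constant and $\lambda_1\le\dots\le\lambda_n$ are the eigenvalues of $A=D^2u$. Put

$$\alpha=\frac{\Theta-\pi}{n}.$$

**Theorem** (Ogden–Yuan [OY, Theorem 1.1]). *Suppose that $\lambda_1$ attains its minimum value $a$ at $x_0\in\Omega$.*

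*(i) If $\arctan a>\alpha$, then every unit vector $e$ with $A(x_0)e=ae$ satisfies $Ae=ae$ throughout $\Omega$. In particular, $\lambda_1\equiv u_{ee}\equiv a$.*

*(ii) If $\arctan a=\alpha$, then $A-aI$ has constant rank. In particular, $\lambda_1\equiv a$.*

Applying the theorem to $-u$ gives the corresponding statements for a maximum of $\lambda_n$, with threshold $(\Theta+\pi)/n$. In [OY] the theorem is worded for local minima. Section 3 deduces that form and explains a necessary qualification of its wording.

### Previous proofs

The proof in [OY] distinguishes three ranges of $\Theta$. For (i) it uses the Legendre transform, Yuan's rotation of the gradient graph [Y1], and Yuan's convexity lemma for the level sets of (1) at critical and supercritical phase [Y2, Lemma 2.1].

In case (ii) the rotation degenerates. Ogden and Yuan then verify an inverse-convexity condition and invoke the general constant rank theorem of Caffarelli–Guan–Ma [CGM]. That theorem has been proved by elementary symmetric functions [CGM, BG], by approximation [SW], and by viscosity methods ([BIS] and the appendix of [OY]).

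The simplest previous route that I know is the viscosity one. It uses a differentiation lemma for repeated eigenvalues ([BCD, Lemma 5] or [OY, Lemma 4.1]) to derive a viscosity inequality for $\lambda_1$. It then applies the strong maximum principle for viscosity solutions. Constancy of the rank takes a further induction over the eigenvalues.

Later work of Mooney and Shankar [MS] also combines rotation with a constant rank argument, to prove regularity under a stronger semiconvexity hypothesis. I know of no other proof of the theorem above.

### What is new

The main new step is the proof of (ii). We show that the smooth functions

$$\varepsilon\operatorname{tr}(A-aI+\varepsilon I)^{-1}$$

satisfy a linear differential inequality that does not depend on $\varepsilon$. They decrease to the integer $\dim\ker(A-aI)$, and a barrier shows that such a limit cannot jump. The identity behind this inequality also gives (i) in a few lines.

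The proof therefore needs no general constant rank theorem, derivatives of eigenvalues, viscosity theory, or induction on the rank. It also needs no transformation of the graph and no division into ranges of $\Theta$. Its only outside ingredient is the following classical result, used once, for (i).

**Hopf's strong maximum principle** [GT, Theorem 3.5]. *Let $G$ be a continuous positive definite matrix field on $\Omega$. If $w\in C^2(\Omega)$ satisfies $\operatorname{tr}(GD^2w)\ge0$ and attains its maximum, then $w$ is constant.*

Several ideas are inherited. The resolvent $(A-bI)^{-1}$ is the Hessian of the Legendre transform of $u-b|x|^2/2$, read in the original variables. Our proof of (i) is thus the argument of [OY] with the changes of variables removed. Lemma 2 is an infinitesimal form of Yuan's convexity lemma, and we prove it directly. The barrier in Lemma 3 is Hopf's, and regularizing a degenerate Hessian by adding $\varepsilon I$ is familiar from [BG].

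Section 2 contains the whole proof. Section 4 gives two by-products, one of which goes beyond [OY]: the splitting in (i) persists in case (ii) unless the rank is two, where it can fail.

## 2. The proof

Write
$$G=(I+A^2)^{-1},\qquad Lw=\operatorname{tr}(G\,D^2w).$$
The left side of (1) is a branch of $\operatorname{Im}\log\det(I+\sqrt{-1}A)$. Differentiating (1) along a constant vector $\xi$ therefore gives
$$\operatorname{tr}(G\,\partial_\xi A)=0. \tag{2}$$

**Lemma 1.** *Let $b<a$, $\beta=\arctan b$ and $R=(A-bI)^{-1}$. For a fixed unit vector $e$, let $w=\langle Re,e\rangle$. At each point there is a symmetric trace-free matrix $Y$ with $|Y|\le|D^3u|\,|Re|$ such that*
$$Lw=2\sum_{i,j}\cot(\theta_j-\beta)\,Y_{ij}^2 .$$

*Proof.* Fix a point. Let $\xi$ be the value of $Re$ there, regarded as a constant vector, and put $X=\partial_\xi A$. From $\partial_iR=-R(\partial_iA)R$ we get, at this point,
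$$w_{ij}=2\langle R(\partial_iA)\xi,(\partial_jA)\xi\rangle-u_{ij\xi\xi}.$$
By the symmetry of third derivatives, $(\partial_iA)\xi$ is the $i$-th column of $X$. Hence
$$D^2w=2XRX-\partial_\xi^2A. \tag{3}$$
Differentiating (2), with $\partial_\xi G=-G(AX+XA)G$, gives $\operatorname{tr}(G\,\partial_\xi^2A)=2\operatorname{tr}(GXAGX)$. Therefore
$$Lw=2\operatorname{tr}\big(GX(R-AG)X\big).$$
In an orthonormal eigenbasis of $A$, the matrix $G$ is diagonal with entries $\cos^2\theta_j$, and $R-AG$ is diagonal with entries
$$\frac1{\lambda_j-b}-\frac{\lambda_j}{1+\lambda_j^2}=\frac{1+b\lambda_j}{(1+\lambda_j^2)(\lambda_j-b)}=\cos^2\theta_j\,\cot(\theta_j-\beta).$$
Take $Y_{ij}=\cos\theta_i\cos\theta_j\,X_{ij}$. Then $\operatorname{tr}Y=0$ by (2), and $|Y|\le|X|\le|D^3u|\,|\xi|$. ∎

**Lemma 2.** *Let $\varphi_1,\dots,\varphi_n>0$ have sum at most $\pi$. Then $\sum_{i,j}\cot\varphi_j\,Y_{ij}^2\ge0$ for every symmetric trace-free matrix $Y$.*

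*Proof.* For $\varphi,\psi>0$ with $\varphi+\psi\le\pi$,
$$\cot\varphi+\cot\psi=\frac{\sin(\varphi+\psi)}{\sin\varphi\sin\psi}\ge0. \tag{4}$$
So the terms with $i\ne j$, taken in symmetric pairs, are nonnegative.

Now let $\varphi+\psi<\pi$, and put $c=\cot\varphi$, $d=\cot\psi$. Then $c+d>0$ and $\cot(\varphi+\psi)=(cd-1)/(c+d)$. For real $s,t$ it follows that
$$s^2\cot\varphi+t^2\cot\psi-(s+t)^2\cot(\varphi+\psi)=\frac{(cs-dt)^2+(s+t)^2}{c+d}\ge0. \tag{5}$$
Use (5) to merge the first $n-1$ diagonal terms, one at a time. Since $\sum_{j<n}Y_{jj}=-Y_{nn}$, we obtain
$$\sum_j\cot\varphi_j\,Y_{jj}^2\ge\big(\cot(\varphi_1+\dots+\varphi_{n-1})+\cot\varphi_n\big)Y_{nn}^2 .$$
The right side is nonnegative by (4). ∎

**Proof of (i).** Choose $b<a$ so close to $a$ that $\beta=\arctan b>\alpha$. The angles $\theta_j-\beta$ are positive, and their sum is $\Theta-n\beta<\pi$. By Lemmas 1 and 2, $Lw\ge0$.

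Since $A\ge aI$, we have $w\le1/(a-b)$, with equality exactly where $Ae=ae$. Equality holds at $x_0$, so by Hopf's principle it holds everywhere. ∎

For (ii) we need one more observation.

**Lemma 3.** *Let $f\in C(\Omega)$. Suppose that functions $N_\varepsilon\in C^2(\Omega)$ satisfy $LN_\varepsilon\ge-f$ and decrease pointwise, as $\varepsilon\downarrow0$, to a function $N:\Omega\to\{0,1,\dots,n\}$. Then $N$ is constant.*

*Proof.* Let $k=\max N$. The set $K=\{N=k\}=\bigcap_\varepsilon\{N_\varepsilon\ge k\}$ is closed in $\Omega$. Suppose $K\neq\Omega$, so that $K$ has a boundary point in $\Omega$. Take $z\notin K$ close to that point, let $p\in K$ be nearest to $z$, and put $y=(z+p)/2$. Then $p$ is the unique point of $K$ nearest to $y$.

For $M>0$, the function
$$h(x)=\exp\big(M(|p-y|^2-|x-y|^2)\big)$$
therefore satisfies $h(p)=1$ and $h<1$ on $K\setminus\{p\}$. Fix $M$ so large that
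$$Lh(p)=4M^2\langle G(p)(p-y),p-y\rangle-2M\operatorname{tr}G(p)>f(p).$$
Choose a closed ball $B\subset\Omega$ centred at $p$ on which $Lh>f$ and $h<2$.

Since $L(N_\varepsilon+h)>0$ on $B$, the maximum of $N_\varepsilon+h$ over $B$ is attained on $\partial B$. This maximum is at least $N(p)+h(p)=k+1$. Thus the nested compact sets $\partial B\cap\{N_\varepsilon+h\ge k+1\}$ are nonempty. They have a common point $q$, and
$$N(q)+h(q)\ge k+1.$$
If $q\in K$, then $N(q)=k$ and $h(q)<1$. If $q\notin K$, then $N(q)\le k-1$ and $h(q)<2$. Both cases are contradictory. ∎

**Proof of (ii).** Take $b=a-\varepsilon$ with $0<\varepsilon\le\pi/(2n^2)$. Then $\delta=\alpha-\beta$ lies in $(0,\varepsilon]$. The angles $\varphi_j=\theta_j-\beta$ are positive and have sum $\pi+n\delta$. So Lemma 2 applies once the largest angle $\varphi_n\ge\pi/n$ is lowered by $n\delta$.

Both $\varphi_n$ and $\varphi_n-n\delta$ lie in the fixed compact interval
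$$\Big[\frac{\pi}{2n},\ \frac\pi2-\arctan(a-1)\Big]\subset(0,\pi).$$
Lowering $\varphi_n$ therefore changes its cotangent by at most $C\varepsilon$, where $C=C(n,a)$. Since $|Re|\le1/\varepsilon$, Lemmas 1 and 2 give
$$Lw\ge-2C\varepsilon|Y|^2\ge-\frac{2C}{\varepsilon}|D^3u|^2 .$$
Multiply by $\varepsilon$ and sum over $e$ in the standard basis of $\mathbb R^n$. The functions
$$N_\varepsilon=\varepsilon\operatorname{tr}(A-aI+\varepsilon I)^{-1}=\sum_j\frac{\varepsilon}{\lambda_j-a+\varepsilon}$$
then satisfy $LN_\varepsilon\ge-2nC|D^3u|^2$. As $\varepsilon\downarrow0$ they decrease to $\dim\ker(A-aI)$. By Lemma 3 this dimension is constant. It is positive at $x_0$, so $\lambda_1\equiv a$. ∎

This completes the proof of the theorem.

## 3. Local minima

The hypotheses in [OY] are that $\theta_1\ge\alpha$ on $\Omega$ and that $\lambda_1$ has a *local* minimum $a$ at $x_0$.

If $\arctan a=\alpha$, this minimum is automatically global, and (ii) applies on all of $\Omega$.

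If $\arctan a>\alpha$, then (i) gives $\lambda_1\equiv u_{ee}\equiv a$ on every connected open neighbourhood of $x_0$ on which $\lambda_1\ge a$. Smooth solutions of analytic elliptic equations are real analytic [M]. Hence the splitting $Ae\equiv ae$, and with it $u_{ee}\equiv a$, extends to all of $\Omega$.

In this second case the identity $\lambda_1\equiv a$ must be read on such a neighbourhood, because farther away another eigenvalue may cross below $a$. For example, on the ball $|x|<\sqrt3$ in $\mathbb R^3$, take
$$u=-\tfrac12x_1^2+\tfrac16\big(x_2^3-3x_2x_3^2\big).$$
The Hessian has eigenvalues $-1$ and $\pm\rho$, where $\rho=(x_2^2+x_3^2)^{1/2}$. So $\Theta=-\pi/4$ and $\theta_1>-\pi/3>-5\pi/12=\alpha$. The function $\lambda_1=-\max(1,\rho)$ has a non-strict local minimum at the origin, but it is not constant on the ball.

With this necessary reading, every assertion of [OY, Theorem 1.1] has now been proved.

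## 4. Two by-products

### Splitting in the borderline case

In case (ii), the numbers $\theta_j-\alpha$ lie in $[0,\pi)$ and have sum $\pi$. So the constant rank $r$ of $A-aI$ is at least two.

**Proposition.** *In case (ii), the conclusion of (i) holds if $r\ge3$. It can fail if $r=2$.*

*Proof.* Let $r\ge3$, and let $e$ be a unit vector with $A(x_0)e=ae$. The set $\{Ae=ae\}$ is closed, and we show that it is open. Let $p$ belong to it. As in the proof of (i), it suffices to find $b<a$ such that $Lw\ge0$ near $p$.

Put $\varphi_j=\theta_j(x)-\beta$ and $\sigma=\varphi_1+\dots+\varphi_{n-2}$. As $x\to p$ and $\beta\uparrow\alpha$, the three angles $\sigma,\varphi_{n-1},\varphi_n$ tend to limits with sum $\pi$. These limits are positive because $r\ge3$. For $(x,\beta)$ close to $(p,\alpha)$ we therefore have $\varphi_{n-1}+\varphi_n<\pi$ and $\sigma+\varphi_{n-1}<\pi$.

The off-diagonal terms in Lemma 1 are then nonnegative in pairs, by (4). Merge the diagonal terms as in Lemma 2, but keep the term $(s+t)^2/(c+d)$ of (5) in the last step. This gives
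$$\sum_j\cot\varphi_j\,Y_{jj}^2\ge\Big(\cot(\sigma+\varphi_{n-1})+\cot\varphi_n+\frac1{\cot\sigma+\cot\varphi_{n-1}}\Big)Y_{nn}^2 .$$
The sum of the first two terms in the bracket tends to zero, and the third has a positive limit. Hence $Lw\ge0$ near $p$ when $b$ is close enough to $a$.

For $r=2$ we rotate the conormal bundle of a helicoid, a special Lagrangian submanifold of a type constructed in [HL]. The function $v(z)=z_3\arctan(z_2/z_1)$ is harmonic and homogeneous of degree one on $\{z_1>0\}\subset\mathbb R^3$. So $(D^2v)z=0$, and $D^2v$ has eigenvalues $0,\pm\mu$. At $(\tfrac12,0,0)$ we have $\mu=2$.

Near that point, $\mu>1$ and $x=z+Dv(z)$ is a change of coordinates. As a function of $x$, the field $Dv(z)-z$ has the symmetric Jacobian $(D^2v-I)(D^2v+I)^{-1}$, so it is locally a gradient $Du$. The eigenvalues of $D^2u$ are
$$-1,\qquad\frac{\mu-1}{\mu+1},\qquad\frac{\mu+1}{\mu-1}.$$
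Thus $u$ solves (1) with $\Theta=\pi/4$, and $\theta_1\equiv-\pi/4=\alpha$. But $\ker(D^2u+I)$ is the line through $z$, which is not fixed. ∎

### General inverse-convex equations

The same argument proves the following form of the Caffarelli–Guan–Ma theorem, which is [OY, Theorem 4.1] for smooth data.

*Let $F$ be a smooth function of symmetric matrices with $F'>0$, and suppose that $P\mapsto F(P^{-1})$ is convex on positive definite matrices. If $u\in C^\infty(\Omega)$ satisfies $F(D^2u)=0$ and $D^2u\ge0$, then $D^2u$ has constant rank.*

*Proof.* Put $A=D^2u$, $S=A+\varepsilon I$ and $R=S^{-1}$, and now take $G=F'(A)$. Define $w$ and $X$ as in Lemma 1. Identity (3) and the twice differentiated equation give
$$Lw=2\operatorname{tr}\big(F'(A)XRX\big)+F''(A)[X,X].$$
The convexity hypothesis says that
$$2\operatorname{tr}\big(F'(S)XRX\big)+F''(S)[X,X]\ge0.$$
On a ball compactly contained in $\Omega$, and for small $\varepsilon$, we have $F'(A)\ge(1-C\varepsilon)F'(S)$ and $F''(A)=F''(S)+O(\varepsilon)$. Since $XRX\ge0$, it follows that
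$$Lw\ge F''(A)[X,X]-(1-C\varepsilon)F''(S)[X,X]\ge-C'\varepsilon|X|^2\ge-C''/\varepsilon .$$
So $L(\varepsilon\operatorname{tr}R)\ge-nC''$. The proof of Lemma 3 used only that $G$ is continuous and positive definite. Hence the rank is constant on each such ball, and therefore on $\Omega$. ∎

## References

[BCD] S. Brendle, K. Choi, P. Daskalopoulos, *Asymptotic behavior of flows by powers of the Gaussian curvature*, Acta Math. 219 (2017), 1–16.

[BG] B. Bian, P. Guan, *A microscopic convexity principle for nonlinear partial differential equations*, Invent. Math. 177 (2009), 307–335.

[BIS] P. Bryan, M. N. Ivaki, J. Scheuer, *Constant rank theorems for curvature problems via a viscosity approach*, Calc. Var. Partial Differential Equations 62 (2023), Paper No. 98.

[CGM] L. Caffarelli, P. Guan, X.-N. Ma, *A constant rank theorem for solutions of fully nonlinear elliptic equations*, Comm. Pure Appl. Math. 60 (2007), 1769–1791.

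[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[HL] R. Harvey, H. B. Lawson, *Calibrated geometries*, Acta Math. 148 (1982), 47–157.

[M] C. B. Morrey, *On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I*, Amer. J. Math. 80 (1958), 198–218.

[MS] C. Mooney, R. Shankar, *Semi-convex viscosity solutions of the special Lagrangian equation*, arXiv:2510.17202.

[OY] W. J. Ogden, Y. Yuan, *A constant rank theorem for special Lagrangian equations*, Calc. Var. Partial Differential Equations 64 (2025), Paper No. 250. Wording and numbering here refer to arXiv:2405.18603.

[SW] G. Székelyhidi, B. Weinkove, *On a constant rank theorem for nonlinear elliptic PDEs*, Discrete Contin. Dyn. Syst. 36 (2016), 6523–6532.

[Y1] Y. Yuan, *A Bernstein problem for special Lagrangian equations*, Invent. Math. 150 (2002), 117–125.

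[Y2] Y. Yuan, *Global solutions to special Lagrangian equations*, Proc. Amer. Math. Soc. 134 (2006), 1355–1358.
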